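# Polynomial level spacing and efficient diagonalization of the $su(n)$ Richardson–Gaudin models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $n^N$ joint eigenvalues of the rational $su(n)$ Gaudin Hamiltonians on $N$ sites are shown to lie an inverse polynomial distance apart, for fixed $n$ and polynomially bounded parameters. For $n=2$ this proves, for every eigenstate and every coupling, the polynomial gap that Lutz, Piroli, Styliaris and Cirac observed numerically. Simplicity of the spectrum is shown with separated variables, in which an eigenstate is retrieved from the spectral data at the inhomogeneity points. As a consequence of the gap, one quantum circuit of polynomial size diagonalizes the model, every eigenvalue can be computed classically in polynomial time, and the dynamics can be fast-forwarded exponentially. The spin-1/2 central spin model and the reduced BCS model are special cases.

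*Keywords:* Gaudin model; Bethe Ansatz; separation of variables; quantum circuits

## 1 Introduction

Exactly solvable models are a natural testing ground for quantum computers, and one would like to know whether their solvability leads to short circuits for their eigenstates. This is so for free fermions [1] and for permutation-invariant systems [2, 3]. For models solved by the Bethe Ansatz, several circuits have been derived from the wave function itself [4, 5, 6, 7]. For a general state, their known costs grow at least exponentially with the number of magnons.

Recently Lutz, Piroli, Styliaris and Cirac [8] proposed an adiabatic approach. Given commuting charges $H_j$ and a joint eigenvalue $(h_j)$, they follow the ground state of the parent Hamiltonian $\sum_j(H_j-h_j)^2$. They proved that this is efficient for the XY chain. For the interacting Richardson–Gaudin models [9] they gave numerical evidence that the gap closes only polynomially, for all eigenstates. The rigorous results known to us state that the spectrum is simple [10, 11], and do not exclude exponentially close pairs among the exponentially many eigenvalues.

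For the simplicity of the spectrum and a Jacobian formula we adapt the nested separation of variables (SoV) of Hao, Cao, Li, Yang, Shi and Wang [12]. For the $su(3)$ spin torus they generate a basis from one reference state by operators taken at the inhomogeneity points. They then retrieve each eigenstate from the transfer-matrix eigenvalue at those points. In the Gaudin model the corresponding data are the numbers $h_j$, which a quantum computer can measure. We prove that *logarithmically many digits of each $h_j$ already identify the state*. This is the missing gap estimate, and it holds for every $su(n)$.

Section 2 fixes the notation, states the estimate and attaches a differential operator to each eigenvalue. Section 3 gives the SoV basis. The estimate is proved in section 4, and the circuits are constructed in section 5. Section 6 concludes, and Appendices A–D contain the technical proofs.

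## 2 $su(n)$ Gaudin model and its spectrum

Let $n,N\ge2$ and let $K={\rm diag}(K_1,\dots,K_n)$ be real. On $(\mathbb C^n)^{\otimes N}$ we write $K^{(j)}$ for $K$ acting on site $j$, and $P_{jl}$ for the permutation of two sites. For distinct real inhomogeneities $\theta_j$ and a real coupling $g$, the Hermitian operators
$$H_j=K^{(j)}+g\sum_{l\ne j}\frac{P_{jl}}{\theta_j-\theta_l},\qquad j=1,\dots,N,\tag{2.1}$$
commute. For $n=2$, $H_1$ is the central spin Hamiltonian, and $\sum_j\theta_jH_j$ is the reduced BCS Hamiltonian up to a function of the particle number [9].

One number $R$ will measure the size of the data:
$$N\le R,\quad|\theta_j|\le R,\quad|\theta_j-\theta_l|\ge1,\quad|K_a|\le R,\quad|K_a-K_b|\ge1/R\tag{2.2}$$
for $j\ne l$ and $a\ne b$. Unit spacing can always be arranged by rescaling $\theta$ and $g$ together. The letter $C$ denotes positive constants which depend only on $n$ and may change from line to line.

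**Theorem 1.** *Assume (2.2) and $|g|\le R$. The joint spectrum of $H_1,\dots,H_N$ is simple, and any two different joint eigenvalues satisfy*
$$\max_j|h_j-\tilde h_j|\ge R^{-C}.\tag{2.3}$$
*For $n=2$ this holds for all real $g$. The bound (2.3) also holds for different joint eigenvalues when $K=0$ and $g=1$.*

In particular, every parent Hamiltonian has a gap of at least $R^{-2C}$.

In the rest of this section $g=1$ and $K$ is any real diagonal matrix. Put $\chi(k)=\det(k-K)$. For $I\subset\{1,\dots,N\}$ define
$$G_I=\prod_{l\in I}(k-K^{(l)})^{-1},\qquad S_I^\pm=\sum_{\sigma}(\pm1)^{{\rm cyc}(\sigma)}\sigma,$$
where $\sigma$ runs over the permutations of the sites in $I$ and ${\rm cyc}(\sigma)$ counts its cycles. For a normalized joint eigenvector $\psi$ with eigenvalue $h$, set
$$w_\pm(u,k)=\sum_I\frac{\langle\psi|S_I^\pm G_I|\psi\rangle}{\prod_{l\in I}(u-\theta_l)}=1+\sum_j\frac{\rho_j^\pm(k)}{u-\theta_j}.\tag{2.4}$$
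These functions are fixed by $h$ through the following relations at the inhomogeneity points:
$$\pm(k-h_j)\rho_j^\pm=1+\sum_{l\ne j}\frac{\rho^\pm_l}{\theta_j-\theta_l}.\tag{2.5}$$
Moreover $\chi w_-$ is a polynomial in $k$, and so defines a differential operator:
$$\chi(k)w_-(u,k)=k^n+\sum_{m=1}^na_m(u)k^{n-m},\qquad D=\partial_u^n+\sum_{m=1}^na_m(u)\partial_u^{n-m}.\tag{2.6}$$

Let $c(v,u)$ be the Cauchy kernel of $D$. This is the solution in $v$ with $\partial_v^bc|_{v=u}=\delta_{b,n-1}$ for $0\le b<n$. It has the representation
$$c(v,u)=\frac{(v-u)^{n-1}}{(n-1)!}\int d\xi\;e^{(v-u)\xi^\dagger K\xi}\,\Big\langle\psi\Big|\bigotimes_{j=1}^N\Big(1-\xi\xi^\dagger+\frac{v-\theta_j}{u-\theta_j}\,\xi\xi^\dagger\Big)\Big|\psi\Big\rangle,\tag{2.7}$$
where $d\xi$ is the uniform probability measure on the unit sphere of $\mathbb C^n$. Every solution of $Dy=0$ is a sum of terms $e^{K_au}q_a(u)$ with polynomials $q_a$. If the $K_a$ are distinct, then $\deg q_a\le N$.

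These facts are known in substance. The operator $D$ is Talalaev's [14], its expression through $h$ is in [15], and (2.7) is a resummation of the one-row transfer matrices of [16, 17]. A direct proof is given in Appendix A.

Let $L$ be the matrix with $L_{jj}=h_j$ and $L_{jl}=-g/(\theta_j-\theta_l)$, and let $\mathbf 1=(1,\dots,1)^T$. By (2.5), $\rho^-=-(k-L)^{-1}\mathbf 1$. Since $\chi\rho^-$ is a polynomial in $k$, we obtain
$$f(h):=\chi(L)\mathbf 1=0,\qquad\chi(k)\rho^-(k)=-\frac{\chi(k)-\chi(L)}{k-L}\,\mathbf 1.\tag{2.8}$$
The first equation holds for every $g$, by rescaling $K$. For $n=2$ it is the quadratic system of [18].

The second equation shows that the residues of $a_m$ are real polynomials in $h$. On the range $|h_j|\le2R$, which contains the spectrum, they and their gradients are at most $R^C$. The function $a_1$ does not depend on $h$, and the residue of $a_2$ at $\theta_j$ is $-h_j$ plus a constant.

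## 3 Nested SoV basis

Let the $K_a$ be distinct. The covectors $\ell_m=(K_1^m,\dots,K_n^m)$, $0\le m<n$, form a basis on one site. In this basis $K$ acts as a shift, as the twist of the spin torus does in [12]. Take the reference state $\langle0|=\ell_0^{\otimes N}$ and define
$$\langle\mathbf m|=\langle0|H_1^{m_1}\cdots H_N^{m_N},\qquad0\le m_j<n.\tag{3.1}$$
This is the Gaudin counterpart of the construction in [12], in the form with powers of conserved charges due to Maillet and Niccoli [13].

Give $\ell_{m_1}\otimes\cdots\otimes\ell_{m_N}$ the degree $\sum_jm_j$. Permutations preserve the degree, and $K^{(j)}$ raises it by at most one. Hence
$$\langle\mathbf m|=\ell_{m_1}\otimes\cdots\otimes\ell_{m_N}+\text{terms of lower degree},\tag{3.2}$$
and (3.1) is a basis for every $g$. The components of an eigenstate factorize:
$$\langle\mathbf m|\psi\rangle=h^{\mathbf m}\langle0|\psi\rangle,\qquad h^{\mathbf m}=\prod_jh_j^{m_j}.\tag{3.3}$$
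Thus $h$ determines $\psi$, the spectrum is simple, and the $n^N\times n^N$ matrix $(h^{\mathbf m})$ is invertible.

The eigenvalues and their orthogonal projectors therefore depend analytically on real $g$. We label them $h^{\mathbf a}(g)$ and $\Pi_{\mathbf a}(g)$, where $\mathbf a\in\{1,\dots,n\}^N$ and $h_j^{\mathbf a}(0)=K_{a_j}$.

The basis also gives the Jacobian $J=\partial f/\partial h$ of (2.8). Since $f_j=h_j^n+\text{lower terms}$, the $n^N$ eigenvalues are all the zeros of $f$, and each is a simple zero. The Euler–Jacobi formula, obtained by integrating $h^{\mathbf m}/\prod_jf_j$ over a large torus, reads
$$\sum_h\frac{h^{\mathbf m}}{\det J(h)}=\prod_j\delta_{m_j,n-1}.$$
Let $|\bar0\rangle=\nu^{\otimes N}$ with $\nu_a=1/\chi'(K_a)$, so that $\ell_m(\nu)=\delta_{m,n-1}$. By (3.2) the right side equals $\langle\mathbf m|\bar0\rangle=\sum_{\mathbf a}(h^{\mathbf a})^{\mathbf m}\langle0|\Pi_{\mathbf a}|\bar0\rangle$. Inverting the matrix $(h^{\mathbf m})$ gives
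$$\frac1{\det J(h^{\mathbf a})}=\langle0|\Pi_{\mathbf a}|\bar0\rangle,\qquad|\det J(h^{\mathbf a})|\ge(nR^{n-1})^{-N}.\tag{3.4}$$

## 4 Spacing of the eigenvalues

We first take $g=1$, with $K$ as in (2.2) or $K=0$. Let $h\ne\tilde h$ be joint eigenvalues, and mark the objects belonging to $\tilde h$ with a tilde. Write
$$a_m-\tilde a_m=\sum_j\frac{\delta_{mj}}{u-\theta_j},\qquad\delta=\max_{m,j}|\delta_{mj}|.$$
By section 2, $0<\delta\le R^C\max_j|h_j-\tilde h_j|$. It therefore suffices to prove $\delta\ge R^{-C}$.

Let $Y(u)$ be the Wronskian matrix of a real basis of solutions of $D$. It is entire, and invertible away from the $\theta_j$. It satisfies $Y'=AY$ for the companion matrix $A$, whose nonzero entries are $A_{b,b+1}=1$ and $A_{nb}=-a_{n-b+1}$. On the upper half plane $\mathbb H$ define
$$T(u)=Y(u)Y(\bar u)^{-1},\qquad\beta(u)=T_{1n}(u)=c(u,\bar u).\tag{4.1}$$
Then $T^{-1}=\bar T$ and $\bar\partial T=-T\bar A$, and $T=1$ on the real axis away from the $\theta_j$.

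Individual solutions of $D$ may vary exponentially in $N$, but $T$ does not. Indeed, when $u$ and $v$ in (2.7) are complex conjugate, the exponential is a phase and every tensor factor is unitary. With
$$d(u)=\min_j|u-\theta_j|,\qquad X(u)=1+|u|+1/d(u),$$
this leads to
$$\|T(u)\|\le(RX)^C.\tag{4.2}$$

We compare the two eigenvalues through $M=T\tilde T^{-1}$. Let $\alpha$ be the column with entries $\alpha_b=a_{n-b+1}-\tilde a_{n-b+1}$, and let $e_n$ be the last unit vector. Then $A-\tilde A=-e_n\alpha^T$ and $\alpha_n=0$. Differentiation gives
$$\bar\partial M=Te_n\,\bar\alpha^T\tilde T^{-1},\qquad M=1\ \text{on the real axis}.\tag{4.3}$$
So $M$ is holomorphic up to an error of order $\delta$. Finally put
$$\Phi=(D-\tilde D)\beta=\alpha^TTe_n,\qquad\tilde\Phi=(D-\tilde D)\tilde\beta=\alpha^T\tilde Te_n.\tag{4.4}$$

Either $\delta\ge R^{-C}$ follows at once from the behaviour of the two operators at infinity, or the following four relations hold. The integrals are with respect to area.
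$$|\Phi|+|\tilde\Phi|\le\frac{\delta R^C}{1+|u|^2},\tag{4.5}$$
$$\int_{\mathbb H}\Phi\,\overline{\tilde\Phi}=0,\tag{4.6}$$
$$|\Phi-\tilde\Phi|\le\delta^2(RX)^C,\tag{4.7}$$
$$\int_{\mathbb H}|\Phi|^2\ge\delta^2R^{-C}.\tag{4.8}$$
Appendix B proves (4.2), this alternative and (4.5). Appendix C proves (4.6)–(4.8).

For small $\delta$, the functions $\Phi/\delta$ and $\tilde\Phi/\delta$ would thus be both orthogonal and nearly equal. To quantify this, split $\mathbb H$ at a level $X=X_0\ge3$. We use (4.7) where $X\le X_0$. Elsewhere $|u|>X_0/3$ or $d<3/X_0$, and we use (4.5). With (4.6) and (4.8) this gives
$$\delta^2R^{-C}\le\int_{\mathbb H}|\Phi-\tilde\Phi|^2\le\delta^4(RX_0)^C+\delta^2R^CX_0^{-2}.\tag{4.9}$$
Choose for $X_0$ a fixed power of $R$ that makes the last term at most half the left side. Then $\delta\ge R^{-C}$, which proves (2.3) for $g=1$.

Now let $g$ vary. If $1/(4NR)\le|g|\le R$, we apply the result to $H_j/g$, with $4R^3$ in place of $R$. If $|g|<1/(4NR)$, then $\|H_j-K^{(j)}\|\le1/(4R)$. By continuity in $g$ we get $|h_j^{\mathbf a}-K_{a_j}|\le1/(4R)$, so the spacing is at least $1/(2R)$.

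It remains to treat $n=2$ with $|g|\ge R^{C_1}$ for a large constant $C_1$, since smaller couplings are covered by enlarging $R$. Eigenstates of different weights have values of $\sum_jH_j=\sum_jK^{(j)}$ at least $1/R$ apart, which gives (2.3).

Within one weight space we use the following result of [10]. For $n=2$, $K=0$ and distinct real $\theta_j$, the Hamiltonians have simple joint spectrum on the highest-weight vectors of each total spin. The total spin is determined by $\sum_j\theta_jH_j$, so at $K=0$ the spectrum is simple on every weight space. It also obeys (2.3). By the Hellmann–Feynman formula in the variable $1/g$, each $h_j/g$ is within $R/|g|$ of its limit at $K=0$. For large $C_1$ the spacing therefore survives, and Theorem 1 is proved.

The relation (4.6) is an orthogonality relation of the kind used in functional SoV [19]. The function $\beta$ is modelled on the Hecke eigenvalues of [20]. Discreteness of real opers on closed curves, a qualitative relative of (2.3), is the subject of [21, 22].

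## 5 Eigenstates on a quantum computer

Here the parameters are rational, and all costs are also polynomial in their bit length.

**Theorem 2.** *Fix $n$, and assume (2.2) and $|g|\le R$.*

*(i) There is a unitary $U$ which maps every product state $|\mathbf a\rangle$ to the eigenstate with eigenvalue $h^{\mathbf a}(g)$. A circuit with ancillas which implements $U$ to error $\epsilon$ in operator norm can be constructed in time ${\rm poly}(R,1/\epsilon)$.*

*(ii) Given $\mathbf a$, a deterministic classical algorithm computes $B$ binary digits of $h^{\mathbf a}(g)$ in time ${\rm poly}(R,B)$.*

*(iii) For real $|c_j|\le R$, the evolution $\exp(-it\sum_jc_jH_j)$ can be implemented to error $\epsilon$ with ${\rm poly}(R,1/\epsilon,\log(2+|t|))$ gates.*

For (i) we use a coherent form of the phase randomization of [23]. Replace $g$ by $sg$ with $0\le s\le1$. Kato's equation [24]
$$\dot U=\Big(\sum_{\mathbf a}\dot\Pi_{\mathbf a}\Pi_{\mathbf a}\Big)U,\qquad U(0)=1,\tag{5.1}$$
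defines a unitary that carries $\Pi_{\mathbf a}(0)$ to $\Pi_{\mathbf a}(s)$. We take $U=U(1)$.

The number $\Lambda=2R^2$ bounds $\|H_j\|$ and $\|\dot H_j\|$. Let $\tau=1/(2\Lambda)$, and let $\Delta$ be the right side of (2.3). Take a register of $Nm$ qubits with Pauli operators $Z_{jr}$, all in the state $|+\rangle$, and put
$$V(s)=\prod_{j=1}^N\prod_{r=1}^me^{-i\tau Z_{jr}H_j(s)}.$$
Averaging over the register gives
$$W(s',s):=\langle+|V(s')^\dagger V(s)|+\rangle=\sum_{\mathbf a,\mathbf b}\varphi\big(h^{\mathbf a}(s')-h^{\mathbf b}(s)\big)\,\Pi_{\mathbf a}(s')\Pi_{\mathbf b}(s),$$
where $\varphi(\omega)=\prod_j\cos^m(\tau\omega_j)$. Since $\nabla\varphi(0)=0$,
$$\mathcal A(s):=\partial_{s'}W\big|_{s'=s}=\sum_{\mathbf a}\dot\Pi_{\mathbf a}\Pi_{\mathbf a}+\sum_{\mathbf a\ne\mathbf b}\varphi(h^{\mathbf a}-h^{\mathbf b})\,\dot\Pi_{\mathbf a}\Pi_{\mathbf b}.\tag{5.2}$$
For $\mathbf a\ne\mathbf b$ we have $(h_j^{\mathbf a}-h_j^{\mathbf b})\dot\Pi_{\mathbf a}\Pi_{\mathbf b}=\Pi_{\mathbf a}\dot H_j\Pi_{\mathbf b}$. By Theorem 1, the last sum in (5.2) has norm at most
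$$n^{2N}(\Lambda/\Delta)\,e^{-m\tau^2\Delta^2/2}.$$
This is below any given $\eta$ for $m={\rm poly}(R,\log(1/\eta))$. The operator $\mathcal A=\langle+|\dot V^\dagger V|+\rangle$ is anti-Hermitian, so its propagator is within $\eta$ of $U$.

Now divide $[0,1]$ into $S$ equal steps. At the step from $s$ to $s'$, apply $V(s')^\dagger V(s)$ with a fresh register. We have $\|\dot V\|\le Nm$ and $\|\ddot V\|\le(Nm)^2$. Hence the contraction $W(s',s)$ is within $O((Nm/S)^2)$ of the propagator of $\mathcal A$ over that step.

The block of the whole circuit between the ancilla states $|+\rangle$ is the product of these contractions. It is thus within $\eta'=\eta+O((Nm)^2/S)$ of $U$. The circuit and $U$ are both unitary, so on any unit input $\psi\otimes|+\rangle$ the output is within $\sqrt{2\eta'}$ of $U\psi\otimes|+\rangle$. We choose $\eta$ and $S$ so that $\eta'\le\epsilon^2/8$.

Each factor of $V$ is generated by $N$ terms acting on at most three subsystems. The Trotter formula [25] implements all these factors with total error $\epsilon/2$ at polynomial cost. This proves (i).

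Part (ii) follows from (2.3) and the Jacobian formula (3.4). Its proof is given in Appendix D.

For (iii), we apply $U^\dagger$ and compute $h^{\mathbf a}$ reversibly to accuracy $\epsilon/(R^C(1+|t|))$. We then multiply by $e^{-it\sum_jc_jh_j^{\mathbf a}}$, erase the computation and apply $U$. The errors in $U$ and $U^\dagger$ enter once each and do not grow with $t$. This is exponential fast-forwarding in the sense of [26].

## 6 Conclusions

We have proved an inverse polynomial spacing for the whole joint spectrum of the rational $su(n)$ Gaudin model on $(\mathbb C^n)^{\otimes N}$. It gives the polynomial gap on which the proposal of [8] rests. It also gives a single polynomial circuit for all eigenstates, which needs neither the Bethe roots nor the eigenvalues as input.

The exponent in (2.3) has not been optimized, and we do not claim the precise scaling seen numerically. Higher spins and anisotropic Gaudin models are not treated here. Nor is the homogeneous Heisenberg chain, since the proof uses the spacing of the inhomogeneities.

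## Appendix A: Proof of (2.5)–(2.7)

Write $\varepsilon=\pm1$ and $E_I=S_I^\varepsilon G_I=G_IS_I^\varepsilon$. For $j\notin I$ and $l\in I$ we have
$$S^\varepsilon_{I\cup j}=S_I^\varepsilon\Big(\varepsilon+\sum_{i\in I}P_{ji}\Big),\qquad P_{jl}S^\varepsilon_{I\cup j}=\varepsilon S^\varepsilon_{I\cup j}.\tag{A.1}$$
Fix $j$, and put $x_l=1/(\theta_j-\theta_l)$ and $x_I=\prod_{l\in I}x_l$. At $u=\theta_j$, the operator whose expectation is (2.4) has residue and constant term
$$\hat\rho=\sum_{I\not\ni j}x_IE_{I\cup j},\qquad\hat\kappa=\sum_{I\not\ni j}x_I\Big(E_I-\sum_{l\in I}x_lE_{I\cup j}\Big).$$
From (A.1) we get
$$(k-K^{(j)})\hat\rho=\sum_{I\not\ni j}x_I\Big(\varepsilon E_I+\sum_{l\in I}P_{jl}E_{(I\setminus l)\cup j}\Big),$$
$$\sum_{l\ne j}x_lP_{jl}\,\hat\rho=\sum_{I\not\ni j}x_I\sum_{l\in I}\Big(\varepsilon x_lE_{I\cup j}+P_{jl}E_{(I\setminus l)\cup j}\Big).$$
Subtraction gives $(k-H_j)\hat\rho=\varepsilon\hat\kappa$, whose expectation in $\psi$ is (2.5).

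Next let $K$ be a general matrix, and let $\mathsf d_j=\sum_{a,b}|a\rangle\langle b|^{(j)}\,\partial/\partial K_{ba}$. Then $\mathsf d_j\log\chi=-G_j$ and $\mathsf d_jG_l=P_{jl}G_jG_l$ for $l\neq j$. Induction with (A.1) gives
$$\Big(\prod_{l\in I}\mathsf d_l\Big)\chi^{-\varepsilon}=\chi^{-\varepsilon}S_I^\varepsilon G_I.\tag{A.2}$$
For $\varepsilon=-1$ this shows that $\chi w_-$ is a monic polynomial in $k$ of degree $n$.

All contours below are large circles. The Hermite–Genocchi formula for divided differences reads
$$\oint\frac{dk}{2\pi i}\,\frac{e^{tk}}{\chi(k)}=\frac{t^{n-1}}{(n-1)!}\int d\xi\,e^{t\xi^\dagger K\xi}.$$
It holds for Hermitian $K$, and hence for all $K$. Apply $\prod_l(1+\mathsf d_l/(u-\theta_l))$, use (A.2) and set $t=v-u$. The right side of (2.7) is then seen to equal
$$\hat c(v,u)=\oint\frac{dk}{2\pi i}\,\frac{e^{(v-u)k}\,w_+(u,k)}{\chi(k)}.\tag{A.3}$$
This function has the initial values of the Cauchy kernel, because $w_+=1+O(1/k)$.

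Let $p(u)=\prod_j(u-\theta_j)$. It remains to show that the entire function
$$\Omega(v,u)=p(v)p(u)\,D_v\hat c=p(v)p(u)\oint\frac{dk}{2\pi i}\,e^{(v-u)k}w_-(v,k)w_+(u,k)$$
vanishes. Suppose instead that $\Omega=(v-u)^r\Omega_1$ with $\omega(u)=\Omega_1(u,u)\not\equiv0$. Then
$$r!\,\omega=p^2\oint\frac{dk}{2\pi i}\,\big[(k+\partial_u)^rw_-\big]w_+.\tag{A.4}$$
So $\omega$ is a polynomial. Its degree is less than $2N$, since $w_\pm\to1$ as $u\to\infty$.

Let $\sigma_1,\sigma_2$ be the first two elementary symmetric functions of the $1/(u-\theta_l)$. From (2.4),
$$w_\pm=1\pm\frac{\sigma_1}k+\frac1{k^2}\Big(\sigma_2\pm\sum_l\frac{h_l}{u-\theta_l}\Big)+O(k^{-3}).$$
The integral in (A.4) is therefore $0$ for $r=0$, and $2\sigma_2-\sigma_1^2-\sigma_1'=0$ for $r=1$. Hence $r\ge2$.

By (2.5), the constant term of $e^{\mp uk}w_\pm$ at $\theta_j$ is $\mp h_j$ times its residue, for every $k$. Thus $\partial_v\Omega$ is a constant multiple of $\Omega$ on the line $v=\theta_j$, and so is $\partial_u\Omega$ on the line $u=\theta_j$. Expanding both conditions at $(\theta_j,\theta_j)$ gives
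$$\Omega_1=0,\qquad r\,\partial_u\Omega_1=\partial_v\Omega_1,\qquad r\,\partial_v\Omega_1=\partial_u\Omega_1$$
at that point. As $r\ge2$, the polynomial $\omega$ has a double zero at each of the $N$ points. This contradicts its degree and proves (2.7).

Finally, let $\mathcal C_b$ be the columns of $Y(v)Y(u)^{-1}$, defined at first for $v$ near $u$. The equation $Y'=AY$ gives
$$\mathcal C_n=(c,\partial_vc,\dots,\partial_v^{n-1}c)^T,\qquad\mathcal C_{b-1}=-\partial_u\mathcal C_b+a_{n-b+1}(u)\,\mathcal C_n.\tag{A.5}$$
So the $u$-derivatives of $c(\cdot,u)$ span the solutions of $D$. Their form follows by taking residues in (A.3). For distinct $K_a$ the poles there have order at most $N+1$.

## Appendix B: Proof of (4.2) and (4.5)

Let $y={\rm Im}\,u$, so that $y\le d$. At the arguments $(u,\bar u)$, each tensor factor of (2.7) is unitary, and its derivatives of order $1\le r\le2n$ have norm at most $Cd^{-r}$. A derivative of order $r$ of the integral in (2.7) is therefore at most $C(\|K\|+N/d)^r$.

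It follows that all derivatives of $\beta$ of order at most $2n$ are bounded by $(RX)^C$. With (A.5) this proves (4.2). It also follows that
$$|\partial^b\beta|\le R^C\,y^{n-1-b}(1+y\|K\|)^b,\qquad0\le b<n.\tag{B.1}$$
Only $b\le n-2$ occurs in $\Phi$, and $|a_m-\tilde a_m|\le N\delta/d$. Hence (4.5) holds for $|u|\le R^{C_0}$, for any fixed $C_0$. It remains to study large $|u|$.

**The case (2.2).** The coefficients of $D$ are rational, so each term $e^{K_au}q(u)$ of a solution is itself a solution. The polynomial $q$ satisfies $\sum_rb_r(u)q^{(r)}=0$, where the $b_r$ are the Taylor coefficients of $\chi w_-$ at $k=K_a$. For $|u|\ge R^C$,
$$|b_0|\le R^C/|u|,\qquad|b_1|\ge\tfrac12R^{1-n},\qquad|b_r|\le R^C.$$
The leading order at infinity gives
$$\chi'(K_a)\deg q=-\lim_{u\to\infty}ub_0(u).\tag{B.2}$$
All nonzero polynomial solutions thus have the same degree. So each exponent $K_a$ contributes at most one solution up to scale, and hence exactly one. We write it as $y_a=e^{K_au}q_a$ with $q_a$ real.

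The roots of $q=q_a$ are polynomially bounded. To see this, let $\lambda$ be a root of largest modulus, assume $|\lambda|\ge R^C$, and take $u=\lambda+s\lambda/|\lambda|$ with $s\ge N$. For every root $\lambda'$, the number $\lambda/(|\lambda|(u-\lambda'))$ has positive real part and modulus at most $1/s$. For $\lambda'=\lambda$ it equals $1/s$. Hence $|q'/q|\ge1/s$ and $|q^{(r)}/q|\le(N/s)^r$ at $u$. The equation for $q$ now gives
$$\frac{R^{1-n}}{2s}\le\frac{R^C}{|u|}+\frac{R^C}{s^2}.$$
Taking for $s$ a large fixed power of $R$ yields $|\lambda|\le R^C$.

For $|u|\ge R^{C_0}$ with $C_0$ large, we therefore have $Y(u)=Q(u)\,{\rm diag}(y_a(u))$, where $Q$ is within $R^C/|u|$ of the Vandermonde matrix of the $K_a$. Both $Q$ and $Q^{-1}$ have norm at most $R^C$. Since $|y_a(u)|=|y_a(\bar u)|$, we get $\|T\|\le R^C$ in this region.

Suppose $\deg q_a\ne\deg\tilde q_a$ for some $a$. Then (B.2) gives $|\sum_{m,j}\delta_{mj}K_a^{n-m}|\ge|\chi'(K_a)|\ge R^{1-n}$, and so $\delta\ge R^{-C}$.

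Otherwise the polynomial $\sum_{m,j}\delta_{mj}k^{n-m}$ has $n$ zeros and vanishes identically. Then $\sum_j\delta_{mj}=0$ for all $m$, and $|\alpha|\le\delta R^C/|u|^2$ for $|u|\ge2R$. This proves (4.5), and also
$$\alpha^TMe_n=O(|u|^{-2})\quad\text{as }u\to\infty.\tag{B.3}$$

**The case $K=0$.** Now $a_m=O(u^{-m})$ by (2.4), and the solutions are polynomials. The limits of $u^ma_m$ are the coefficients of the monic indicial polynomial at infinity, in the basis of falling factorials. Its roots are the $n$ degrees of the solutions, so these limits are integers.

If they differ for $D$ and $\tilde D$, some $\sum_j\delta_{mj}\theta_j^{m-1}$ is a nonzero integer, and $\delta\ge R^{-C}$. Otherwise
$$|a_m-\tilde a_m|\le\delta R^C|u|^{-m-1}\quad\text{for }|u|\ge2R,$$
and (4.5) follows from (B.1).

To obtain (B.3), let $\Sigma={\rm diag}(1,r,\dots,r^{n-1})$. On the circle $|u|=r$ we have $\Sigma A\Sigma^{-1}=O(1/r)$. Integrating $Y'=AY$ along an arc from $\bar u$ to $u$ gives $\Sigma T\Sigma^{-1}=O(1)$. Hence $M_{bn}=O(r^{n-b})$, while $\alpha_b=O(r^{b-n-2})$.

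## Appendix C: Proof of (4.6)–(4.8)

**Orthogonality.** By (4.3) and $\tilde T^{-1}=\overline{\tilde T}$,
$$\bar\partial(\alpha^TMe_n)=\Phi\,\overline{\tilde\Phi}.$$
We integrate this over a large half disc from which small half discs around the $\theta_j$ have been removed. On the real axis $\alpha^TMe_n=\alpha_n=0$. The contribution of the large arc tends to zero by (B.3).

On a small circle $|u-\theta_j|=r$ we again have $\Sigma A\Sigma^{-1}=O(1/r)$, and so $M_{bn}=O(r^{n-b})$. Since $\alpha_b=O(1/r)$ and $\alpha_n=0$, the function $\alpha^TMe_n$ stays bounded there. The small arcs thus contribute nothing in the limit, and Stokes' theorem gives (4.6).

**Closeness.** Consider the holomorphic weight
$$\mu(u)=\frac1{u+i}\prod_j\frac{u-\theta_j}{u-\theta_j+i/N}.$$
On $\mathbb H$ each factor of the product has modulus at most one. The factor of the nearest $\theta_j$ has modulus between $d/(d+1)$ and $Nd$. Every other factor has modulus at least $(1+2/N)^{-1}$, because $|u-\theta_j|\ge1/2$ for it. Hence
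$$e^{-2}X^{-2}\le|\mu|\le(N+2)/X.$$

By (4.2) and (4.3), $\|M\|\le(RX)^C$ and $\|\bar\partial M\|\le\delta(RX)^C$. For a large integer $m$ depending only on $n$, the function $\mu^m(M-1)$ therefore tends to zero at infinity and on the whole real axis, including the $\theta_j$. The Cauchy–Pompeiu formula gives
$$\|\mu^m(M-1)(u_0)\|\le\frac1\pi\int_{\mathbb H}\frac{|\mu|^m\,\|\bar\partial M\|}{|u-u_0|}\le\delta R^C.$$
Thus $\|M-1\|\le\delta(RX)^C$. Since $\Phi-\tilde\Phi=\alpha^T(M-1)\tilde Te_n$, we obtain (4.7).

**Lower bound.** Choose $m,j$ with $|\delta_{mj}|=\delta$, and let $x=\theta_j+1/(4N)$. Then
$$|\alpha(x)|\ge4N\delta-\tfrac43N\delta\ge\delta.$$
The row $\zeta=\alpha^TT$ equals $\alpha^T$ at $x$. Its entries satisfy
$$\zeta_n=\Phi,\qquad\zeta_{b-1}=-\bar\partial\zeta_b+\bar a_{n-b+1}\Phi.$$
So $|\bar\partial^r\Phi(x)|\ge\delta R^{-C}$ for some $r\le n-1$.

Let $P$ be the Taylor polynomial of $\Phi$ at $x$ of degree $n-1$ in $u$ and $\bar u$. Take the upper half disc with centre $x$ and radius $s\le1/(8N)$. By equivalence of norms on polynomials of bounded degree, the $L^2$ norm of $P$ there is at least $\delta R^{-C}s^n$.

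By Appendix B, the derivatives of $\Phi$ of order $n$ are at most $\delta R^C$ on this half disc. So the $L^2$ norm of $\Phi-P$ is at most $\delta R^Cs^{n+1}$. Taking for $1/s$ a large fixed power of $R$ gives (4.8).

## Appendix D: Proof of Theorem 2 (ii)

Write $h(g)=h^{\mathbf a}(g)$, and let $g_0$ be real with $|g_0|\le R$. At $g'=g_0$ the operator $\sum_j(H_j(g')-h_j(g_0))^2$ is Hermitian, with a simple eigenvalue $0$ and a gap of at least $\Delta^2$. On a complex disc $|g'-g_0|\le\varrho$ with $\varrho=R^{-C}$, it changes by at most $\Delta^2/4$ in norm.

On this disc, its Riesz projector for the circle of radius $\Delta^2/2$ is analytic, has rank one and norm at most $2$, and commutes with all $H_j(g')$. Hence $h$ is analytic on the disc, is bounded there by $R^C$, and satisfies $f(h(g'))=0$. Its Taylor polynomial of degree $m$ approximates it within $R^C2^{-m}$ for $|g'-g_0|\le\varrho/2$.

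By (3.4) and Cramer's rule, $\|J^{-1}\|\le\exp(R^C)$ at every real coupling in $[-R,R]$. The second derivatives of $f$ near the spectrum are at most $R^C$. Newton's method therefore converges quadratically from any point within $\exp(-R^C)$ of $h$. From such a point it yields any number of digits, in time polynomial in $R$ and in that number.

We start from $h_j(0)=K_{a_j}$ and advance to $g$ in steps of length at most $\varrho/2$. At each step we evaluate the Taylor polynomial of degree $m=R^C$, with $C$ so large that its value lies well inside the Newton region of the next point. We then refine this value by Newton's method.

The Taylor coefficients are found successively from $f(h(g'))=0$. Each is $J^{-1}$ applied to a polynomial of degree at most $n$ in the earlier ones. All these quantities are at most $\exp(R^C)$, so each of the $m$ stages magnifies errors by at most $\exp(R^C)$. Polynomially many working digits therefore suffice.

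The refinement restores the full precision after each step, so errors do not accumulate along the path. The number of steps is at most $2R/\varrho+1$. A final Newton iteration gives the required $B$ digits.

## References

[1] F. Verstraete, J. I. Cirac and J. I. Latorre, Phys. Rev. A 79 (2009) 032316.

[2] D. Bacon, I. L. Chuang and A. W. Harrow, Phys. Rev. Lett. 97 (2006) 170502.

[3] S. Gu, R. D. Somma and B. Şahinoğlu, Quantum 5 (2021) 577.

[4] J. S. Van Dyke, G. S. Barron, N. J. Mayhall, E. Barnes and S. E. Economou, PRX Quantum 2 (2021) 040329.

[5] A. Sopena, M. H. Gordon, D. García-Martín, G. Sierra and E. López, Quantum 6 (2022) 796.

[6] D. Raveh and R. I. Nepomechie, Quantum 8 (2024) 1510.

[7] R. Ruiz, A. Sopena, E. López, G. Sierra and B. Pozsgay, *Bethe Ansatz, quantum circuits, and the F-basis*, SciPost Phys. (2025).

[8] M. Lutz, L. Piroli, G. Styliaris and J. I. Cirac, *Adiabatic quantum state preparation in integrable models*, arXiv:2503.21741.

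[9] J. Dukelsky, S. Pittel and G. Sierra, Rev. Mod. Phys. 76 (2004) 643.

[10] E. Mukhin, V. Tarasov and A. Varchenko, J. Amer. Math. Soc. 22 (2009) 909.

[11] B. Feigin, E. Frenkel and L. Rybnikov, Duke Math. J. 155 (2010) 337.

[12] K. Hao, J. Cao, G.-L. Li, W.-L. Yang, K. Shi and Y. Wang, *A representation basis for the quantum integrable spin chain associated with the su(3) algebra*, JHEP 05 (2016) 119.

[13] J. M. Maillet and G. Niccoli, J. Math. Phys. 59 (2018) 091417.

[14] D. Talalaev, Funct. Anal. Appl. 40 (2006) 73.

[15] E. Mukhin, V. Tarasov and A. Varchenko, St. Petersburg Math. J. 22 (2011) 463.

[16] A. Alexandrov, S. Leurent, Z. Tsuboi and A. Zabrodin, Nucl. Phys. B 883 (2014) 173.

[17] S. N. Karp, E. Mukhin and V. Tarasov, *Positivity and universal Plücker coordinates for spaces of quasi-exponentials*, arXiv:2405.20229.

[18] A. Faribault, O. El Araby, C. Sträter and V. Gritsev, Phys. Rev. B 83 (2011) 235124.

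[19] A. Cavaglià, N. Gromov and F. Levkovich-Maslyuk, JHEP 09 (2019) 052.

[20] P. Etingof, E. Frenkel and D. Kazhdan, Duke Math. J. 172 (2023) 2015.

[21] G. Faltings, Compositio Math. 48 (1983) 223.

[22] P. Dimakis and R. Wentworth, *Discreteness of real $\mathrm{SL}_n$-opers*, arXiv:2610.07453.

[23] S. Boixo, E. Knill and R. D. Somma, Quantum Inf. Comput. 9 (2009) 833.

[24] T. Kato, J. Phys. Soc. Japan 5 (1950) 435.

[25] S. Lloyd, Science 273 (1996) 1073.

[26] Y. Atia and D. Aharonov, Nat. Commun. 8 (2017) 1572.
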